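\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Alberti representations and the divergence theorem]{Planar measures with two independent Alberti representations: a proof by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dive}{\operatorname{div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\begin{abstract}
Bate and Orponen proved that a planar measure with two independent Alberti representations lies in $L^{2}$ if the representations are bounded above, and satisfies a reverse H\"older inequality if they are bounded below as well. We derive both statements from the divergence theorem on a disc, applied with two kinds of test functions. No counting, covering or doubling argument is needed, and the reverse H\"older inequality on a disc is obtained from hypotheses on that disc alone.
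\end{abstract}

\maketitle

\section{Introduction}

We start with the terminology of Bate and Orponen \cite{BO}, specialised to the plane.

\begin{definition}[Cones and $\calC$-graphs]
For $e \in S^{1}$ and $0 < \theta \leq 1$, the \emph{cone} $\calC = \calC(e,\theta)$ is the union of $\calC^{+}$ and $-\calC^{+}$, where
\[ \calC^{+} := \{v \in \R^{2} : v \cdot e \geq \theta |v|\}. \]
A set $\gamma \subset \R^{2}$ is a \emph{maximal $\calC$-graph} if $\gamma - \gamma \subset \calC$ and $\{x \cdot e : x \in \gamma\} = \R$. Two cones are \emph{independent} if the least angle $\tau$ between a non-zero vector of one and a non-zero vector of the other is positive.
\end{definition}

\begin{definition}[Alberti representations]\label{albertiDef}
Let $\gamma(\omega)$, $\omega \in \Omega$, be maximal $\calC$-graphs indexed by a finite measure space $(\Omega,\tn)$. Suppose that $\omega \mapsto \calH^{1}(A \cap \gamma(\omega))$ is measurable for every Borel set $A$, and put
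\[ \nu(A) := \int_{\Omega} \calH^{1}(A \cap \gamma(\omega)) \, d\tn(\omega). \]
These data form an \emph{Alberti representation} of a Radon measure $\mu$ if $\mu \ll \nu$. We call it \emph{bounded above} (BoA) on a Borel set $E$ if $\mu|_{E} \leq K\nu|_{E}$ for some $K < \infty$, and \emph{bounded below} (BoB) on $E$ if $\nu|_{E} \leq K\mu|_{E}$ for some $K < \infty$. When no set is named, $E = \R^{2}$. Two representations are \emph{independent} if their cones are.
\end{definition}

The notion goes back to Alberti's rank-one theorem \cite{Al}. Alberti, Cs\"ornyei and Preiss \cite[Proposition 8.6]{ACP} showed that two independent representations force a planar measure to be absolutely continuous. The main theorem of \cite{BO} is the following quantitative form of their result. We identify an absolutely continuous measure with its density, and write $B(r) = B(0,r)$.

\begin{thm}[Bate--Orponen]\label{main}
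Suppose that a Radon measure $\mu$ on $\R^{2}$ has two independent Alberti representations.
\begin{itemize}
\item[(a)] If they are BoA, then $\mu \in L^{2}(\R^{2})$.
\item[(b)] If they are BoA and BoB on $B(2)$, then for some constant $C$ and all discs $B(x,r) \subset B(1)$,
\begin{equation}\label{RH}
\Big( \frac{1}{r^{2}} \int_{B(x,r)} \mu^{2} \Big)^{1/2} \leq \frac{C}{r^{2}} \int_{B(x,r)} \mu.
\end{equation}
Moreover, there is $\epsilon > 0$ such that $\mu \in L^{2 + \epsilon}(B(\tfrac{1}{2}))$.
\end{itemize}
\end{thm}

This note gives a simpler proof. In \cite{BO}, part (a) is obtained by counting the dyadic squares met by a pair of graphs. Localising the count gives \eqref{RH} with a larger disc on the right. Most of the work goes into removing this enlargement, by proving that $\mu$ is doubling: this takes two geometric statements on discs and half-cones, a covering of a thin annulus, and an iteration over annuli.

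Here the disc is never enlarged. After mollification, the representations become two divergence-free vector fields with values in the cones. In the setting of (b), the divergence theorem then gives each of the two inequalities
\begin{equation}\label{scheme}
\|\mu_{\delta}\|_{L^{2}(B)} \lesssim \int_{\partial B} \mu_{\delta} \lesssim \frac{1}{r}\int_{B} \mu_{\delta}
\end{equation}
for the mollified measure $\mu_{\delta}$ and a disc $B$ of radius $r$. This is already \eqref{RH}. The estimate behind the first inequality, used on large discs, also proves (a). The only result we quote is Gehring's lemma. As in \cite{BO}, it serves only to pass from \eqref{RH} to $L^{2 + \epsilon}$.

\subsection{Sharpness of the main theorem}
Bate and Orponen also showed, by an inductive construction of polygonal graphs, that no single $\epsilon > 0$ works for all measures in (b). In Section \ref{s:sharp} we replace that construction by an explicit formula. This is not needed for Theorem \ref{main}.

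\subsection{Earlier work, and connections to PDEs}
The passage from Alberti representations to vector-valued measures with controlled divergence is well known. It is how absolute continuity in higher dimensions is deduced from the theorem of De Philippis and Rindler \cite{DR}; see \cite[Section 1.2]{BO} and \cite{BW}.

The first inequality in \eqref{scheme} is the classical isoperimetric estimate for a Jacobian, and we claim no novelty for it. A close relative, for fields with non-zero divergence, is due to Guerra, Rai\c{t}\u{a} and Schrecker \cite[Theorem A]{GRS} and independently to De Philippis and Pigati \cite[Theorem 1.6]{DP}; see also Serre \cite{Se}. Combined with a cut-off function, their inequality leads to (a), and again to \eqref{RH} with a larger disc on the right.

What we add is the second inequality in \eqref{scheme}, stated precisely as \eqref{trace} below. It is modelled on the monotonicity formula for stationary varifolds \cite[Chapter 4]{Si}, where a divergence-free positive tensor is tested against the position vector. In our setting that choice need not produce a boundary integrand of one sign, so we use test functions adapted to the cones.

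\begin{notation}
Discs are open. Integrals over discs are taken with respect to Lebesgue measure, and integrals over circles with respect to $\calH^{1}$. From now on, the constants implicit in $\lesssim$ depend only on the cones. For $\delta > 0$, we fix a non-negative $\rho_{\delta} \in C^{\infty}_{c}(B(\delta))$ with integral $1$, and write $\mu_{\delta} := \rho_{\delta} \ast \mu$.
\end{notation}

\section{Proof of the main theorem}

Let $\calC_{j} = \calC(e_{j},\theta_{j})$, $j \in \{1,2\}$, be independent cones, separated by the angle $\tau$.

\subsection{Divergence-free fields}
Both parts of the theorem rest on the next lemma.

\begin{lemma}\label{keyLemma}
Let $V_{j} \colon \R^{2} \to \calC_{j}^{+}$, $j \in \{1,2\}$, be smooth and divergence-free. Then, for every disc $B$ of radius $r$,
\begin{align}
\int_{B} |V_{1}||V_{2}| & \lesssim \Big(\int_{\partial B} |V_{1}|\Big)\Big(\int_{\partial B} |V_{2}|\Big), \label{iso}\\
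\int_{\partial B} \min\{|V_{1}|,|V_{2}|\} & \lesssim \frac{1}{r} \int_{B} (|V_{1}| + |V_{2}|). \label{trace}
\end{align}
\end{lemma}

\begin{proof}
We may take $B = B(r)$, with outer normal $n(x) = x/r$. For a smooth divergence-free field $V$ and a Lipschitz function $\varphi$ on $\overline{B}$, the divergence theorem says that
\begin{equation}\label{div}
\int_{\partial B} \varphi \, V \cdot n = \int_{B} \nabla \varphi \cdot V.
\end{equation}
Let $J_{j}$ be the arc $\calC_{j}^{+} \cap S^{1}$.

\emph{Proof of \eqref{iso}.} Since $V_{1} = (a,b)$ is divergence-free, $(-b,a) = \nabla \varphi$ for some smooth $\varphi$, which we choose to vanish at a point of $\partial B$. Then $|\varphi| \leq \int_{\partial B} |V_{1}|$ on $\partial B$, and $\nabla \varphi \cdot V_{2} = \det(V_{1},V_{2})$. On the connected set $J_{1} \times J_{2}$, the determinant has modulus at least $\sin \tau$, and hence constant sign. So \eqref{div} gives
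\[ \sin \tau \int_{B} |V_{1}||V_{2}| \leq \Big| \int_{B} \det(V_{1},V_{2}) \Big| = \Big| \int_{\partial B} \varphi \, V_{2} \cdot n \Big| \leq \Big(\int_{\partial B} |V_{1}|\Big)\Big(\int_{\partial B} |V_{2}|\Big). \]

\emph{Proof of \eqref{trace}.} Let $(J,V)$ be one of the four pairs $(J_{j},V_{j})$, $(-J_{j},-V_{j})$, and set
\[ \varphi_{J}(x) := \max\big\{0,\ \min_{v \in J} x \cdot v\big\}. \]
This function is $1$-Lipschitz. Wherever it is non-zero, $x \cdot V(x) \geq \varphi_{J}(x)|V(x)|$, because $V(x)$ is a non-negative multiple of a vector in $J$. So \eqref{div} gives
\begin{equation}\label{oneArc}
\frac{1}{r} \int_{\partial B} \varphi_{J}^{2} \, |V| \leq \int_{\partial B} \varphi_{J} \, V \cdot n = \int_{B} \nabla \varphi_{J} \cdot V \leq \int_{B} |V|.
\end{equation}
The tangent direction to $\partial B$ at a point $x$ cannot make an angle less than $\tau/2$ with both cones. Thus, for some $j$, we have $|x \cdot v| \geq r\sin(\tau/2)$ for all $v \in J_{j}$, and the sign of $x \cdot v$ is then constant on this arc. Consequently, at each $x \in \partial B$, one of the four functions $\varphi_{J}$ is at least $r\sin(\tau/2)$. Adding the four inequalities \eqref{oneArc} yields \eqref{trace}.
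\end{proof}

The fields are obtained by averaging the tangent vectors of the graphs.

\begin{lemma}\label{fieldLemma}
Let $\nu$ be as in Definition \ref{albertiDef}, with $\calC = \calC(e,\theta)$, and let $\delta > 0$. There is a smooth divergence-free field $V \colon \R^{2} \to \calC^{+}$ with $\theta \, (\rho_{\delta} \ast \nu) \leq |V| \leq \rho_{\delta} \ast \nu$.
\end{lemma}

\begin{proof}
For $t \in \R$, let $c_{\omega}(t)$ be the unique point of $\gamma(\omega)$ with $c_{\omega}(t) \cdot e = t$. The curve $c_{\omega}$ is $\theta^{-1}$-Lipschitz, so $c_{\omega}' \cdot e = 1 \geq \theta|c_{\omega}'|$ almost everywhere. The point $c_{\omega}(t)$ depends measurably on $\omega$, being the limit of the $\calH^{1}$-barycentres of $\gamma(\omega) \cap \{y : |y \cdot e - t| < 1/k\}$ as $k \to \infty$. By continuity in $t$, it is jointly measurable in $(\omega,t)$, and hence so is $c_{\omega}'(t)$. Define
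\[ V(x) := \int_{\Omega} \int_{\R} \rho_{\delta}(x - c_{\omega}(t)) \, c_{\omega}'(t) \, dt \, d\tn(\omega). \]
Only those $t$ with $|t - x \cdot e| < \delta$ contribute, and $\tn$ is finite, so we may differentiate under the integral sign. Thus $V$ is smooth, and
\[ \dive V(x) = -\int_{\Omega} \int_{\R} \frac{d}{dt}\big[\rho_{\delta}(x - c_{\omega}(t))\big] \, dt \, d\tn(\omega) = 0. \]
Replacing $c_{\omega}'$ by $|c_{\omega}'|$ in the definition of $V$ produces $\rho_{\delta} \ast \nu$. Therefore
\[ |V| \geq V \cdot e \geq \theta \, (\rho_{\delta} \ast \nu) \geq \theta|V|, \]
which proves the remaining claims.
\end{proof}

Now let $\mu$ have representations by $\calC_{1}$- and $\calC_{2}$-graphs, with data $\Omega_{j},\tn_{j},\nu_{j}$. Given $\delta > 0$, let $V_{j}$ be the field which Lemma \ref{fieldLemma} associates to $\nu_{j}$. Recall that $\int \psi \mu_{\delta} \to \int \psi \, d\mu$ for $\psi \in C_{c}(\R^{2})$. By duality, a bound $\|\mu\|_{L^{2}(U)} \leq M$ on an open set $U$, including the absolute continuity of $\mu|_{U}$, therefore follows once $\limsup_{\delta \to 0} \|\mu_{\delta}\|_{L^{2}(F)} \leq M$ for all compact $F \subset U$.

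\subsection{BoA representations}
We obtain Theorem \ref{main}(a) with the same bound as in \cite[Theorem 2.1]{BO}.

\begin{thm}\label{thmA}
If $\mu \leq K_{j}\nu_{j}$ for $j \in \{1,2\}$, then $\|\mu\|_{L^{2}(\R^{2})}^{2} \lesssim K_{1}K_{2}\tn_{1}(\Omega_{1})\tn_{2}(\Omega_{2})$.
\end{thm}

\begin{proof}
We may assume that $\mu \neq 0$ and, rescaling $\tn_{j}$ and $K_{j}$, that $\tn_{j}(\Omega_{j}) = 1$. Let $R > \delta$. Each graph has length $\lesssim R$ in $B(3R)$, so $\int_{B(2R)} |V_{j}| \leq \nu_{j}(B(3R)) \lesssim R$. Hence some $r \in (R,2R)$ satisfies $\int_{\partial B(r)} (|V_{1}| + |V_{2}|) \lesssim 1$. Since $\mu_{\delta} \lesssim K_{j}|V_{j}|$, inequality \eqref{iso} gives
\[ \int_{B(R)} \mu_{\delta}^{2} \lesssim K_{1}K_{2} \int_{B(r)} |V_{1}||V_{2}| \lesssim K_{1}K_{2}. \]
Let $R \to \infty$, and then $\delta \to 0$.
\end{proof}

\subsection{Representations with two-sided bounds}
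For part (b), the hypotheses are needed only on the disc under consideration.

\begin{thm}\label{thmB}
If $K^{-1}\nu_{j} \leq \mu \leq K\nu_{j}$ on a disc $B = B(x,r)$ for $j \in \{1,2\}$, then
\[ \|\mu\|_{L^{2}(B)} \lesssim K^{4} \, \frac{\mu(B)}{r}. \]
\end{thm}

\begin{proof}
Let $0 < \delta < r$ and $B' := B(x,r - \delta)$. On the closure of $B'$ we have $K^{-1}\mu_{\delta} \lesssim |V_{j}| \leq K\mu_{\delta}$ for both $j$. Applying first \eqref{iso} and then \eqref{trace},
\[ \|\mu_{\delta}\|_{L^{2}(B')} \lesssim K^{2} \int_{\partial B'} \mu_{\delta} \lesssim \frac{K^{4}}{r - \delta} \int_{B'} \mu_{\delta} \leq K^{4} \, \frac{\mu(B)}{r - \delta}. \]
Let $\delta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Theorem \ref{thmA}. Under the hypotheses of (b), Theorem \ref{thmB} shows that $\mu \in L^{2}(B(2))$, and that \eqref{RH} holds for all discs in $B(2)$, in particular for those in $B(1)$. Gehring's lemma \cite{Ge}, in its local form \cite[Theorem 6.38]{GM}, states that if a non-negative function in $L^{2}(U)$ satisfies \eqref{RH} with a fixed constant on all discs in the open set $U$, then it belongs to $L^{2 + \epsilon}_{\mathrm{loc}}(U)$ for some $\epsilon > 0$. Taking $U = B(2)$ gives the last assertion.
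\end{proof}

\section{Sharpness of the exponent}\label{s:sharp}

The following result is also from \cite{BO}. Since $|x|^{-\alpha} \notin L^{2/\alpha}(B(\tfrac{1}{2}))$, letting $\alpha \to 1$ shows that the number $\epsilon$ in Theorem \ref{main} cannot be an absolute constant.

\begin{thm}[Bate--Orponen]
For every $\alpha \in (0,1)$, there are two independent Alberti representations of $\mu = |x|^{-\alpha}\mathbf{1}_{B(1)} \, dx$, each BoA and BoB on $B(1)$.
\end{thm}

Our graphs are the level curves of the two components of $x \mapsto \|x\|_{\infty}^{-\alpha}x$. This is the radial stretching familiar from quasiconformal theory, taken in the maximum norm. The curves are continuous counterparts of the polygonal ones in \cite{BO}.

\begin{proof}
Write $x = (s,t)$, $m := \max\{|s|,|t|\}$ and $u(s,t) := sm^{-\alpha}$, with $u(0,0) := 0$. Solving for $s$, the level set $\gamma(\omega) := \{u = \omega\}$ is the graph
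\[ s = g_{\omega}(t) := \omega \, \big(\max\{|t|,|\omega|^{1/(1 - \alpha)}\}\big)^{\alpha}, \qquad t \in \R. \]
We have $g_{\omega}'(t) = 0$ if $|t|^{1 - \alpha} < |\omega|$, and $|g_{\omega}'(t)| = \alpha|\omega||t|^{\alpha - 1} \leq \alpha$ if $|t|^{1 - \alpha} > |\omega|$. So $\gamma(\omega)$ is a maximal graph for the cone $\{|s| \leq \alpha|t|\}$.

Let $\tn$ be Lebesgue measure on $\Omega = [-1,1]$. For a Borel set $A$,
\[ \calH^{1}(A \cap \gamma(\omega)) = \int_{\R} \mathbf{1}_{A}(g_{\omega}(t),t) \sqrt{1 + g_{\omega}'(t)^{2}} \, dt, \]
which is measurable in $\omega$. Integrate in $\omega$ and, for fixed $t \neq 0$, substitute $\omega = u(s,t)$. Since $|u| \leq 1$ on $B(1)$, we find that $\nu$ has a density between $\partial_{s}u$ and $\sqrt{2}\,\partial_{s}u$ there. Almost everywhere, $\partial_{s}u$ equals $m^{-\alpha}$ or $(1 - \alpha)m^{-\alpha}$, and $m \leq |x| \leq \sqrt{2}\,m$. We thus have a representation of $\mu$ which is BoA and BoB on $B(1)$. Exchanging $s$ and $t$ gives a second one, with cone $\{|t| \leq \alpha|s|\}$. The two cones are independent because $\alpha < 1$.
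\end{proof}

\end{document}
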